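\documentclass[11pt]{article}

\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\Sp}{\mathbf S}
\newcommand{\D}{\mathrm D}
\newcommand{\tot}{\mathrm{tot}}

\title{A Short Proof of the Free-Energy Asymptotics of the\\
Two-Dimensional Quantum Heisenberg Ferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the free energy of the
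spin-\(S\) Heisenberg ferromagnet on \(\Z^2\) obeys
\[
 \lim_{\beta\to\infty}\beta^2Sf_2(\beta,S)=-\frac{\pi}{24}.
\]
The law goes back to Takahashi \cite{Takahashi1986}.  The upper bound is
due to Napi\'orkowski and Seiringer \cite{NS2021}, and the lower bound to
Klippel \cite{Klippel2026a}.  We derive both bounds, for all spins at once,
from one Cauchy--Schwarz estimate on the Dyson--Maleev interaction.  That
estimate reduces the problem to showing that magnons of low energy rarely
touch, which we do by exchanging spins along a lattice path.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Since Bloch \cite{Bloch1930}, a Heisenberg ferromagnet at low temperature
has been described as an ideal gas of bosons, the \emph{magnons}.  Two
exact boson representations of the spins lie behind this description.  The
one of Holstein and Primakoff \cite{HP1940} is self-adjoint but contains
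square roots.  The one of Dyson \cite{Dyson1956} and Maleev
\cite{Maleev1958} is polynomial but not self-adjoint.  In either case the
bosons interact and their number per site is limited, and a proof has to
show that neither effect is visible in the leading free energy.

Correggi, Giuliani and Seiringer showed this in three dimensions
\cite{CGS2015}, after non-sharp bounds in \cite{CS1991,Toth1993} and a
large-spin result in \cite{CG2012}.  In dimensions one and two there is no
magnetic order at positive temperature \cite{MW1966}, but Takahashi
predicted that the ideal gas still gives the right answer
\cite{Takahashi1986}.  Napi\'orkowski and Seiringer confirmed this for the
chain and obtained the upper bound on the square lattice \cite{NS2021}.
Klippel recently proved the lower bound \cite{Klippel2026a} and then
extended the result to general, including long-range, couplings
\cite{Klippel2026b}.  Our purpose is to give a simpler proof of the
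nearest-neighbour theorem.

Let each site of \(B_L=\{1,\ldots,L\}^2\) carry a spin
\(\Sp_x=(S_x^1,S_x^2,S_x^3)\) of size \(S\).  Define
\begin{equation}
 H:=\sum_{\langle x,y\rangle\subset B_L}h_{xy},\qquad
 h_{xy}:=S^2-\Sp_x\cdot\Sp_y,\qquad
 Z_L(\beta):=\Tr e^{-\beta H},
 \label{eq:hamiltonian}
\end{equation}
the sum running over unordered pairs of nearest neighbours.  The pressure
and the free energy per site are given by the usual thermodynamic limit,
\[
 P(\beta):=\lim_{L\to\infty}L^{-2}\log Z_L(\beta),\qquad
 f_2(\beta,S):=-P(\beta)/\beta .
\]

\begin{theorem}[Spin-wave law on the square lattice
\cite{NS2021,Klippel2026a}]
\label{thm:main}
Let \(S\in\{\frac12,1,\frac32,\ldots\}\).  Then
\begin{equation}
 \lim_{\beta\to\infty}\beta^2Sf_2(\beta,S)=-\frac{\pi}{24}.
 \label{eq:main}
\end{equation}
\end{theorem}

Corollary~\ref{cor:remainder} bounds the error in \eqref{eq:main} by
\(C_S\beta^{-1/18}(\log\beta)^3\).  The two-sided bound of
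\cite{Klippel2026a} is \(C_S\beta^{-1/27}(\log\beta)^{16}\).  For the upper
bound alone, the rate in \cite{NS2021} is better than ours.

The proof rests on one inequality.  Let \(J\) be the Dyson--Maleev map from
spin states to boson states, let \(T\) be the free boson Hamiltonian, and
let \(Q\) count \emph{contacts}, that is, pairs of magnons at distance at
most one.  Then, for every boson state \(F\) and spin state \(\psi\),
\begin{equation}
 |\langle F,(JH-TJ)\psi\rangle|\leq\|TF\|\,\|Q^{1/2}\psi\|.
 \label{eq:intro-key}
\end{equation}
The reason is that the interaction contains two lattice gradients, both of
which can be made to act on \(F\).  The choice \(F=T^{-1}J\psi\) bounds the
eigenvalues of \(H\) from below by those of \(T\), and the choice
\(\psi=J^*F\) bounds them from above.  In both cases the \emph{relative}
error is of order \(\|Q^{1/2}\psi\|\).  So the expected number of contacts
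only has to be small compared with \(1\), not compared with the thermal
energy \(1/\beta\), and a very crude estimate is enough.

The earlier proofs of the lower bound \cite{Klippel2026a,Klippel2026b}
extend wave functions harmonically to configurations with coinciding
particles and estimate the resulting Schur complement.  They use a trace
inequality on collision diagonals, effective resistances, Chen's
moving-particle lemma \cite{Chen2017}, the spectral-gap theorem of Caputo,
Liggett and Richthammer \cite{CLR2010}, and a decorated lattice for
\(S>1/2\).  None of these is needed here, nor is the trial Gibbs state of
\cite{NS2021}.  Apart from the existence of \(P(\beta)\), we use only the
addition of angular momenta, the min--max principle and calculus.

Several ingredients are borrowed, although we prove each of them.  The
identity \eqref{eq:DM}, and the observation that it makes long waves
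interact weakly, belong to Dyson and Maleev.  The reduction to boxes, the
bound on the magnon number in Lemma~\ref{lem:number}, and the energy cutoff
follow \cite{CGS2015,NS2021}.  Comparison along paths is a standard
technique \cite{DSC1993}.  Nachtergaele, Spitzer and Starr compared the
low-lying spectrum with that of the ideal gas at fixed magnon number
\cite{NSS2015}.  From \cite{Klippel2026a} we take the plan of comparing
eigenvalues one by one, with an error quadratic in the energy, and the idea
of estimating a contact by holding one magnon fixed and moving the other.
What is new, as far as we know, is \eqref{eq:intro-key} and its use in
Proposition~\ref{prop:comparison}.

\section{Magnons, contacts, and the Dyson--Maleev identity}
\label{sec:magnons}

This section sets up the two systems to be compared and proves
\eqref{eq:intro-key}.  The spin \(S\) is fixed, and the constants \(C,c>0\)
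depend on nothing else.  We take \(L\geq2\), put \(V=L^2\), and write
\(x\sim y\) for neighbours in \(B_L\).  The letter \(e\) always denotes a
bond with both endpoints in \(B_L\).

\subsection{Highest weights and pinned boundaries}
\label{subsec:spins}

Let \(\cH\) be the spin Hilbert space of \(B_L\).  Put \(n_x=S-S_x^3\),
\(N=\sum_xn_x\) and \(S_x^\pm=S_x^1\pm\mathrm iS_x^2\).  At one site, the
standard eigenbasis \(|0\rangle,\ldots,|2S\rangle\) of \(n_x\) satisfies
\begin{equation}
 S^+|n\rangle=\sqrt{n(2S-n+1)}\,|n-1\rangle,\qquad
 S^-|n\rangle=\sqrt{(n+1)(2S-n)}\,|n+1\rangle .
 \label{eq:ladder}
\end{equation}
When the pair \(x,y\) has total spin \(j\in\{0,\ldots,2S\}\), the operator
\(h_{xy}\) equals \(S(2S+1)-j(j+1)/2\).  Hence \(h_{xy}\geq0\), its nonzero
eigenvalues are at least \(2S\geq1\), and on the two-site space
\begin{equation}
 \ker h_{xy}=\operatorname{span}
 \bigl\{(S_x^-+S_y^-)^k|0,0\rangle:0\leq k\leq4S\bigr\}.
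 \label{eq:kernel}
\end{equation}

The space \(\cM:=\ker\sum_xS_x^+\) of highest-weight vectors is invariant
under the commuting operators \(H\) and \(N\).  Each eigenspace of \(H\) is
a direct sum of \(\mathrm{SU}(2)\) multiplets.  A multiplet has dimension
at most \(2SV+1\) and meets \(\cM\) in a line.  Thus
\begin{equation}
 \Tr u(H)\leq(2SV+1)\Tr_{\cM}u(H)
 \qquad\text{for every function }u\geq0.
 \label{eq:multiplets}
\end{equation}

Let \(\kappa_x\) be the number of neighbours of \(x\) in
\(\Z^2\setminus B_L\), and define the pinned system by
\[
 H^\D:=H+S\sum_x\kappa_xn_x,\qquad Z_L^\D(\beta):=\Tr e^{-\beta H^\D}.
\]
Then, for every \(L\),
\begin{equation}
 \frac{\log Z_L^\D(\beta)}{(L+1)^2}\leq P(\beta)
 \leq\frac{\log Z_L(\beta)}{L^2}.
 \label{eq:bracketing}
\end{equation}
Indeed, deleting nonnegative bond terms gives
\begin{equation}
 Z_{rL}(\beta)\leq Z_L(\beta)^{r^2},\qquad r=1,2,\ldots,
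 \label{eq:subadditive}
\end{equation}
and hence the second inequality.  For the first, compress the Hamiltonian
of \(\{0,\ldots,r(L+1)\}^2\) to the subspace where \(n_y=0\) at all sites
\(y\) with a coordinate divisible by \(L+1\).  A bond between two such
sites is compressed to \(0\), and a bond from such a site to any other site
\(x\) is compressed to \(Sn_x\).  What remains is a sum of \(r^2\)
independent copies of \(H^\D\).  Min--max gives
\(Z_{r(L+1)+1}\geq(Z_L^\D)^{r^2}\), and we let \(r\to\infty\).

\subsection{Embedding into free bosons}
\label{subsec:bosons}

Let \(a_x,a_x^*\), \(x\in B_L\), be boson annihilation and creation
operators, and let \(\cF\) be the space of finite linear combinations of
the orthonormal occupation vectors \(|\mathbf n\rangle\).  We identify
\(\cH\) with the span of those having all \(n_x\leq2S\), so that
\(n_x=a_x^*a_x\).  Each vector of \(\cF\) has bounded particle number, so
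there are no domain questions.  For \(e=\langle x,y\rangle\), in either
orientation, put \(\nabla_e=a_x-a_y\), and define
\[
 T:=S\sum_e\nabla_e^*\nabla_e,\qquad T^\D:=T+S\sum_x\kappa_xn_x .
\]
A superscript \(\#\) stands either for \(\D\) or for no superscript.  The
operators \(T/S\) and \(T^\D/S\) are the second quantizations of the
Neumann and Dirichlet Laplacians of \(B_L\).  In the corresponding cosine
and sine modes \(b_p\),
\begin{equation}
 T^\#=S\sum_{p\in\Pi^\#}\varepsilon(p)\,b_p^*b_p,\qquad
 \varepsilon(p)=4-2\cos p_1-2\cos p_2,
 \label{eq:modes}
\end{equation}
where \(\Pi=\frac\pi L\{0,\ldots,L-1\}^2\) and
\(\Pi^\D=\frac\pi{L+1}\{1,\ldots,L\}^2\).  The Neumann zero mode is
\(b_0=V^{-1/2}\sum_xa_x\).  We put \(\cF_0:=\ker b_0\).

The Dyson--Maleev map \(J:\cH\to\cF\) is
\[
 J|\mathbf n\rangle:=\prod_xw(n_x)\,|\mathbf n\rangle,\qquad
 w(n):=\prod_{0\leq i<n}\Bigl(1-\frac i{2S}\Bigr)^{1/2}.
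\]
For \(S=1/2\) it is just the inclusion.  From \eqref{eq:ladder} and
\(w(n+1)=w(n)\sqrt{1-n/(2S)}\) one reads off
\begin{equation}
 JS_x^+=\sqrt{2S}\,a_xJ,\qquad
 JS_x^-=\sqrt{2S}\,a_x^*\Bigl(1-\frac{n_x}{2S}\Bigr)J,\qquad
 Jn_x=n_xJ.
 \label{eq:intertwining}
\end{equation}
Summing the first relation over \(x\) shows that highest-weight vectors
have no particle in the zero mode:
\begin{equation}
 J\cM\subset\cF_0 .
 \label{eq:no-zero-mode}
\end{equation}

The contact operator, on \(\cF\) and on \(\cH\), is
\begin{equation}
 Q:=\sum_{\substack{x,y\in B_L\\|x-y|\leq1}}a_x^*a_y^*a_ya_x
 =\sum_xn_x(n_x-1)+\sum_x\sum_{y\sim x}n_xn_y .
 \label{eq:Q}
\end{equation}
Both \(J\) and \(J^*\) multiply each occupation vector by a number in
\([0,1]\), so they increase neither \(\|\cdot\|\) nor
\(\|Q^{1/2}\cdot\|\).  That number is \(1\) unless some \(n_x\geq2\), in
which case \(Q\geq1\).  Therefore, for \(\psi\in\cH\) and \(F\in\cF\),
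\begin{equation}
 \|J\psi\|^2\geq\|\psi\|^2-\|Q^{1/2}\psi\|^2,\qquad
 \|J^*F\|^2\geq\|F\|^2-\|Q^{1/2}F\|^2 .
 \label{eq:norms}
\end{equation}

\begin{lemma}
\label{lem:key}
For both boundary conditions, all \(\psi\in\cH\) and all \(F\in\cF\),
\begin{equation}
 |\langle F,(JH^\#-T^\#J)\psi\rangle|\leq\|T^\#F\|\,\|Q^{1/2}\psi\|.
 \label{eq:key}
\end{equation}
\end{lemma}

\begin{proof}
Insert \eqref{eq:intertwining} into
\(h_{xy}=S(n_x+n_y)-n_xn_y-\frac12(S_x^-S_y^++S_y^-S_x^+)\).  For
\(e=\langle x,y\rangle\) the result is
\[
 Jh_{xy}=\Bigl[S\nabla_e^*\nabla_e
 +\tfrac12\bigl(a_x^*a_x^*-2a_x^*a_y^*+a_y^*a_y^*\bigr)a_xa_y\Bigr]J .
\]
The round bracket is \((\nabla_e^*)^2\).  The boundary terms of \(H^\D\)
and \(T^\D\) cancel, so in both cases
\begin{equation}
 JH^\#-T^\#J=\frac12\sum_{e=\langle x,y\rangle}(\nabla_e^*)^2a_xa_yJ .
 \label{eq:DM}
\end{equation}
By Cauchy--Schwarz, the left-hand side of \eqref{eq:key} is at most
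\[
 \frac12\Bigl(\sum_e\|\nabla_e^2F\|^2\Bigr)^{1/2}
 \Bigl(\sum_{\langle x,y\rangle}\|a_xa_yJ\psi\|^2\Bigr)^{1/2}
 \leq\frac12\Bigl(\sum_e\|\nabla_e^2F\|^2\Bigr)^{1/2}\|Q^{1/2}\psi\| .
\]
Since \(T\leq T^\#\), every \(G\in\cF\) satisfies
\(\sum_e\|\nabla_eG\|^2\leq\sum_{p\in\Pi^\#}\varepsilon(p)\|b_pG\|^2\).
Annihilation operators commute, so we can use this twice:
\[
 \sum_e\|\nabla_e^2F\|^2
 \leq\sum_{e,e'}\|\nabla_e\nabla_{e'}F\|^2
 \leq\sum_{p,q\in\Pi^\#}\varepsilon(p)\varepsilon(q)\|b_pb_qF\|^2
 \leq S^{-2}\|T^\#F\|^2 .
\]
The last step is \eqref{eq:modes} together with
\(b_q^*b_p^*b_pb_q\leq(b_p^*b_p)(b_q^*b_q)\).  As \(2S\geq1\), this proves
\eqref{eq:key}.
\end{proof}

\section{A quadratic bound on the number of contacts}
\label{sec:contacts}

To use Lemma~\ref{lem:key} we need \(Q\) to be small at low energy.

\begin{theorem}[Contact estimate]
\label{thm:contacts}
There is a constant \(C_0=C_0(S)\) such that, for all \(L\geq2\),
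\begin{align}
 \|Q^{1/2}\psi\|&\leq C_0L^{3/2}\|H\psi\|,&&\psi\in\cM,
 \label{eq:contact-spin}\\
 \|Q^{1/2}F\|&\leq C_0L^{3/2}\|T^\D F\|,&&F\in\cF.
 \label{eq:contact-boson}
\end{align}
\end{theorem}

The relevant energies are close to \(L^{-2}\), so any power of \(L\) below
\(2\) would serve.  This is why it suffices to work with a single path.

\subsection{Moving a spin along a path}
\label{subsec:paths}

For a path \(\gamma\) in \(B_L\) with \(|\gamma|\) bonds, put
\(H_\gamma=\sum_{e\in\gamma}h_e\).

\begin{lemma}
\label{lem:path}
If \(\gamma\) is a self-avoiding path from \(y\) to \(z\ne y\), then on
\(\cH\)
\begin{equation}
 n_y\leq2n_z+C|\gamma|H_\gamma,\qquad h_{yz}\leq C|\gamma|H_\gamma .
 \label{eq:path}
\end{equation}
\end{lemma}

\begin{proof}
Let \(e_1,\ldots,e_\ell\) be the bonds of \(\gamma\), listed from \(y\) to
\(z\), and let \(\tau_i\) be the unitary that exchanges the two spins of
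\(e_i\).  By \eqref{eq:kernel}, \(\tau_i\) is the identity on
\(\ker h_{e_i}\).  Since \(h_{e_i}\geq1\) on the orthogonal complement,
\(\|\phi-\tau_i\phi\|^2\leq4\langle\phi,h_{e_i}\phi\rangle\).  For
\(U_k=\tau_k\cdots\tau_1\), \(0\leq k\leq\ell\), telescoping gives
\[
 \|\phi-U_k\phi\|^2\leq\Bigl(\sum_{i=1}^{k}\|\phi-\tau_i\phi\|\Bigr)^2
 \leq4\ell\,\langle\phi,H_\gamma\phi\rangle .
\]
For an operator \(A\geq0\) we have
\(\|A^{1/2}U_k\phi\|^2\leq2\|A^{1/2}\phi\|^2+2\|A\|\,\|\phi-U_k\phi\|^2\),
and thus
\[
 U_k^*AU_k\leq2A+8\|A\|\,\ell H_\gamma .
\]
Apply this to \(U_\ell^*n_zU_\ell=n_y\) and to
\(U_{\ell-1}^*h_{e_\ell}U_{\ell-1}=h_{yz}\), and note that
\(h_{e_\ell}\leq H_\gamma\).
\end{proof}

\begin{lemma}
\label{lem:number}
On \(\cM\) one has \(N\leq CL^2H\).
\end{lemma}

\begin{proof}
Join each ordered pair \(y\ne z\) by a horizontal segment followed by a
vertical one.  These paths have fewer than \(2L\) bonds.  Requiring the
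path to contain a given bond fixes one of the four coordinates of
\((y,z)\), so each bond is used at most \(L^3\) times.  By
\eqref{eq:path}, \(\sum_{y\ne z}h_{yz}\leq CL^4H\).  On \(\cM\) the total
spin equals \(SV-N\geq0\).  With \(\Sp_\tot=\sum_x\Sp_x\), it follows that
on \(\cM\)
\[
 \sum_{y\ne z}h_{yz}=SV(SV+1)-\Sp_\tot^2=N(2SV+1-N)\geq SL^2N .
 \qedhere
\]
\end{proof}

\subsection{Separating two magnons}
\label{subsec:separating}

\begin{proof}[Proof of Theorem~\ref{thm:contacts}]
We begin with the spin system.  Fix neighbours \(x\sim y\).  Every
\(z\ne x\) can be reached from \(y\) by a self-avoiding path of at most
\(2L\) bonds that avoids \(x\): take a shortest path in \(B_L\), and if it
meets \(x\), go round \(x\) at the price of at most two more bonds.
Averaging the first inequality of \eqref{eq:path} over \(z\ne x\) (it is
trivial for \(z=y\)) gives
\[
 n_y\leq\frac{2N}{V-1}+CL\sum_{e\not\ni x}h_e .
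\]
Both sides commute with \(n_x\geq0\), so we may multiply by \(n_x\) and
then sum over \(x\) and \(y\sim x\).  Each \(h_e\) commutes with
\(\sum_{x\in e}n_x\geq0\), whence \(h_e\sum_{x\notin e}n_x\leq h_eN\).  We
obtain
\begin{equation}
 \sum_x\sum_{y\sim x}n_xn_y\leq C\bigl(L^{-2}N^2+LNH\bigr).
 \label{eq:neighbours}
\end{equation}

The on-site part of \(Q\), which vanishes for \(S=1/2\), is controlled by
the two-site inequality
\begin{equation}
 n_x(n_x-1)\leq C(n_xn_y+h_{xy}),\qquad x\sim y.
 \label{eq:onsite}
\end{equation}
In finite dimension it suffices to check that the kernel of the right-hand
side lies in that of the left-hand side.  The \(k\)-th vector in
\eqref{eq:kernel} has \(n_x+n_y=k\) and a positive coefficient on
\(|\lfloor k/2\rfloor,\lceil k/2\rceil\rangle\).  A combination of these
vectors that is annihilated by \(n_xn_y\) therefore contains only
\(k=0,1\), and it is annihilated by \(n_x(n_x-1)\).

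Now \(H\leq NH\), because \(H\) vanishes when \(N=0\).  So
\eqref{eq:neighbours} and \eqref{eq:onsite} give
\(Q\leq C(L^{-2}N^2+LNH)\) on \(\cH\).  On \(\cM\), the operators \(N\) and
\(H\) commute, and Lemma~\ref{lem:number} bounds the right-hand side by
\(CL^3H^2\).  This is \eqref{eq:contact-spin}.

For the bosons, let \(y'\) be the leftmost site in the row of \(y\), so
that \(\kappa_{y'}\geq1\).  Then \(a_y\) is the sum of \(a_{y'}\) and fewer
than \(L\) terms \(\pm\nabla_e\).  By Cauchy--Schwarz,
\(a_y^*a_y\leq CLT^\D\).  Hence, by \eqref{eq:Q} and \eqref{eq:modes},
\[
 Q\leq CL\sum_xa_x^*T^\D a_x=CL(N-1)T^\D .
\]
Finally, \(N\) commutes with \(T^\D\), and \(N\leq CL^2T^\D\) because
\(\varepsilon\geq cL^{-2}\) on \(\Pi^\D\).  This proves
\eqref{eq:contact-boson}.
\end{proof}

\section{From contact control to the pressure}
\label{sec:pressure}

We compare the low eigenvalues of the two systems, evaluate the free
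partition functions, and then choose the box and the energy cutoff.

\subsection{Min--max comparison in both directions}
\label{subsec:minmax}

Denote by \(\lambda_j\), \(\mu_j\), \(\lambda_j^\D\), \(\mu_j^\D\) the
eigenvalues of \(H|_\cM\), \(T|_{\cF_0}\), \(H^\D\), \(T^\D\),
respectively, in increasing order and with multiplicity.

\begin{proposition}
\label{prop:comparison}
Let \(E>0\), and assume that \(\delta:=C_0L^{3/2}E<1/2\).
\begin{enumerate}
\item[(i)] If \(\lambda_j\leq E\), then \(\lambda_j\geq(1-2\delta)\mu_j\).
\item[(ii)] If \(\mu_j^\D\leq E\), then \(j\leq\dim\cH\) and
\(\lambda_j^\D\leq\mu_j^\D/(1-\delta)\).
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We may assume \(\mu_j>0\).  The span of the first \(j\) eigenvectors of
\(H|_\cM\) contains a unit vector \(\psi\) such that \(J\psi\) is
orthogonal to the first \(j-1\) eigenvectors of \(T|_{\cF_0}\).  By
\eqref{eq:no-zero-mode}, \(J\psi\) is then a combination of eigenvectors of
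\(T\) with eigenvalues at least \(\mu_j\).  So there is \(F\in\cF_0\) with
\[
 TF=J\psi,\qquad \|F\|\leq\|J\psi\|/\mu_j .
\]
We have \(\|H\psi\|\leq\lambda_j\), and hence \(\|Q^{1/2}\psi\|\leq\delta\)
by \eqref{eq:contact-spin}.  Lemma~\ref{lem:key} gives
\[
 \|J\psi\|^2=\langle F,TJ\psi\rangle
 \leq|\langle F,JH\psi\rangle|+\delta\|TF\|
 \leq\Bigl(\frac{\lambda_j}{\mu_j}+\delta\Bigr)\|J\psi\| .
\]
Since \(\|J\psi\|\geq1-\delta\) by \eqref{eq:norms}, the claim follows.

(ii) Let \(F\) be any unit vector in the span of the first \(j\)
eigenvectors of \(T^\D\), and put \(\psi=J^*F\).  By
\eqref{eq:contact-boson} and \eqref{eq:norms},
\(\|Q^{1/2}\psi\|\leq\|Q^{1/2}F\|\leq\delta\) and
\(\|\psi\|^2\geq1-\delta^2\).  Lemma~\ref{lem:key} gives
\[
 \langle\psi,H^\D\psi\rangle=\langle F,JH^\D\psi\rangle
 \leq\|T^\D F\|\bigl(\|J\psi\|+\delta\bigr)\leq(1+\delta)\mu_j^\D .
\]
Thus \(J^*\) is injective on that span, and on its \(j\)-dimensional image
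the Rayleigh quotient of \(H^\D\) is at most \(\mu_j^\D/(1-\delta)\).  Now
apply min--max.
\end{proof}

\subsection{The pressure of the ideal gas}
\label{subsec:ideal}

By \eqref{eq:modes}, the free partition functions are
\[
 \Xi_L^\#(\beta):=\sum_{j\geq1}e^{-\beta\mu_j^\#}
 =\prod_{p\in\Pi^\#\setminus\{0\}}
 \bigl(1-e^{-\beta S\varepsilon(p)}\bigr)^{-1}.
\]

\begin{lemma}
\label{lem:ideal}
For \(t=\beta S\geq1\) and \(L\geq2\), with \(R:=Lt^{-1/2}+L^2t^{-2}\),
\[
 \log\Xi_L(\beta)\leq\frac{\pi L^2}{24t}+CR,\qquad
 \Bigl|\log\Xi_L^\D(\beta)-\frac{\pi(L+1)^2}{24t}\Bigr|\leq CR .
\]
\end{lemma}

\begin{proof}
Put \(\varphi(p)=-\log(1-e^{-t\varepsilon(p)})\).  Laplace's method gives
\[
 \theta(u):=\frac1\pi\int_0^\pi e^{-2u(1-\cos q)}\,dq
 =\frac{1+O(1/u)}{\sqrt{4\pi u}},\qquad u\geq1 .
\]
Expanding the logarithm and using \(\sum_kk^{-2}=\pi^2/6\), we find
\begin{align*}
 \cI_2&:=\frac1{\pi^2}\int_{[0,\pi]^2}\varphi(p)\,dp
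 =\sum_{k\geq1}\frac{\theta(kt)^2}k=\frac\pi{24t}+O(t^{-2}),\\
 \cI_1&:=\frac1\pi\int_0^\pi\varphi(q,0)\,dq
 =\sum_{k\geq1}\frac{\theta(kt)}k=O(t^{-1/2}).
\end{align*}
On \([0,\pi]^2\), the function \(\varphi\) is positive and decreases in
each coordinate.  Bound each term \(\varphi(p)\) from above by its average
over the grid cell below and to the left of \(p\).  For the Neumann momenta
on an axis, use the preceding grid interval instead.  This gives
\[
 \log\Xi_L\leq L^2\cI_2+2L\cI_1,\qquad \log\Xi_L^\D\leq(L+1)^2\cI_2 .
\]
The cells above and to the right of the points of \(\Pi^\D\) cover
\([0,\pi]^2\) except for two strips of width \(\pi/(L+1)\) along the axes.
Hence \(\log\Xi_L^\D\geq(L+1)^2\cI_2-2(L+1)\cI_1\).
\end{proof}

\subsection{The energy cutoff and the end of the proof}
\label{subsec:completion}

Theorem~\ref{thm:main} is contained in the following statement.

\begin{corollary}[Rate of convergence]
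\label{cor:remainder}
For each \(S\) there is a constant \(C_S\) such that, for all sufficiently
large \(\beta\),
\[
 \Bigl|\beta^2Sf_2(\beta,S)+\frac\pi{24}\Bigr|
 \leq C_S\,\beta^{-1/18}(\log\beta)^3 .
\]
\end{corollary}

\begin{proof}
Let \(\beta\) be large, and choose
\[
 m=\lfloor\sqrt\beta/\log\beta\rfloor,\qquad
 L=m\lceil\beta^{5/9}/m\rceil,
\]
so that \(\beta^{5/9}\leq L\leq2\beta^{5/9}\).  In the box \(B_m\), apply
\eqref{eq:multiplets} and Lemma~\ref{lem:number}, and then enlarge the
trace from \(\cM\) to \(\cF\).  Since \(\beta/m^2\geq(\log\beta)^2\),
\[
 Z_m(\beta/2)\leq(2Sm^2+1)\Tr_{\cF}e^{-c\beta N/m^2}
 =(2Sm^2+1)\bigl(1-e^{-c\beta/m^2}\bigr)^{-m^2}\leq C\beta .
\]
By \eqref{eq:subadditive},
\(\log Z_L(\beta/2)\leq C(L/m)^2\log\beta\leq C\beta^{1/9}(\log\beta)^3\).
By Lemma~\ref{lem:ideal}, \(\log\Xi_L^\D(\beta/2)\) obeys the same bound.
Thus, with \(E=C_1\beta^{-8/9}(\log\beta)^3\) and \(C_1=C_1(S)\) large,
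\begin{equation}
 e^{-\beta E/2}Z_L(\beta/2)\leq1,\qquad
 e^{-\beta E/2}\,\Xi_L^\D(\beta/2)\leq1 .
 \label{eq:tails}
\end{equation}
It follows that the eigenvalues above \(E\) contribute at most \(1\) to
\(Z_L(\beta)\), and at most \(1\) to \(\Xi_L^\D(\beta')\) for any
\(\beta'\geq\beta\).  For this cutoff,
\[
 \delta=C_0L^{3/2}E\leq C\beta^{-1/18}(\log\beta)^3<1/4 .
\]

Part (i) of Proposition~\ref{prop:comparison}, together with
\eqref{eq:multiplets}, now gives
\[
 Z_L(\beta)\leq1+(2SV+1)\sum_{j:\,\lambda_j\leq E}e^{-\beta\lambda_j}
 \leq(2SV+2)\,\Xi_L\bigl((1-2\delta)\beta\bigr).
\]
Part (ii) gives
\[
 \Xi_L^\D\Bigl(\frac\beta{1-\delta}\Bigr)
 \leq1+\sum_{j:\,\mu_j^\D\leq E}e^{-\beta\mu_j^\D/(1-\delta)}
 \leq1+Z_L^\D(\beta)\leq2Z_L^\D(\beta).
\]
In the last steps we used \(\Xi_L\geq1\) and \(Z_L^\D\geq1\), which hold
because the vacuum has energy zero.  Inserting the two estimates into
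\eqref{eq:bracketing} and applying Lemma~\ref{lem:ideal}, we arrive at
\[
 \Bigl|\beta SP(\beta)-\frac\pi{24}\Bigr|
 \leq C\Bigl(\delta+\frac{\sqrt\beta}L+\frac1\beta
 +\frac{\beta\log L}{L^2}\Bigr)
 \leq C\beta^{-1/18}(\log\beta)^3 .
\]
Since \(\beta SP(\beta)=-\beta^2Sf_2(\beta,S)\), the corollary and
Theorem~\ref{thm:main} follow.
\end{proof}

\end{document}
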